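\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.6cm]{geometry}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\der}{\mathrm{d}}
\newcommand{\rmi}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{rem}[theorem]{Remark}

\title[Low energy scattering of forms]{Low Energy Scattering of Differential Forms on Asymptotically Conic Manifolds}
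\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the Hodge Laplacian near zero energy on a manifold with obstacles whose ends approach cones at a rate $r^{-\rho}$. We expand the generalised eigenfunctions, the resolvent and the scattering matrix for every dimension $d\ge2$, every form degree, every cross-section and every $\rho>0$. Zero eigenvalues and zero resonances are allowed. One finite matrix, built from static fields, produces all the coefficients. The expansion found by Strohmaier and Waters for metrics that are Euclidean outside a compact set is a special case. We determine the exact decay rate of the metric that its leading term requires, and we show that our remainder exponent is optimal.
\end{abstract}

\maketitle

\section{Introduction and Setting}

On a non-compact manifold the kernel of the Hodge Laplacian usually sits at the edge of the continuous spectrum. The kernel carries topological information, and one would like to know how this information enters the scattering of long waves.

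Strohmaier and Waters (\cite{SW}) answered this for manifolds with one end that is exactly Euclidean. Their Theorem 1.4 says that, for $d\ge3$, the generalised eigenfunction of a spherical harmonic of degree $\ell$ starts with $\lambda^{\ell+\frac{d-5}2}$ times an explicit $L^2$-harmonic form. They also compute the singular terms of the resolvent, with separate arguments in odd dimensions, in even dimensions, and in dimension two. Rough obstacles were added in \cite{SW2}. Conic ends, scattering manifolds and short range metrics are proposed as generalisations in \cite[Section 1.4]{SW}.

The present paper treats all three, and long range metrics as well. Two new effects occur. A general cross-section produces zero resonances and arbitrarily many singular terms, which we sum in closed form. A tail of the metric transfers waves from high to low angular momentum, so that the leading term of \cite{SW} survives only in a finite range of $\ell$. We find this range exactly.

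For functions, threshold expansions go back to Jensen and Kato (\cite{JK}). Conic ends were studied by Wang (\cite{Wang}) and by Guillarmou and Hassell (\cite{GH}), planar black boxes by Christiansen and Datchev (\cite{CD}), and low energy bounds for long range metrics are in \cite{BH,Vasy}. For forms the closest work is by Guillarmou and Sher (\cite{GS}). They describe the resolvent kernel globally for imaginary $\lambda$, assuming that the metric is a scattering metric with $\rho\ge3$, that there is no zero resonance, and that zero is not an indicial root. Fibred boundary versions, also under spectral hypotheses, are in \cite{GTV,KR}. Pauly (\cite{Pauly}) obtains low frequency expansions for the Maxwell system on forms in exterior domains of Euclidean space with short range media. Charalambous and Waters (\cite{CW}) analyse the scattering matrix for forms on asymptotically conic manifolds at fixed positive energy.

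\subsection{Setup and notation}

Let $(X,g)$ be an oriented complete Riemannian manifold of dimension $d\ge2$. Suppose that the complement of a compact set is $(\frac14,\infty)\times N$, where $(N,h)$ is closed and possibly disconnected, and that there
\begin{equation}\label{metric}
 g=\der r^2+r^2h(r),\qquad (r\partial_r)^j\big(h(r)-h\big)=O(r^{-\rho})\ \text{ in } C^\infty(N)\text{ for all } j\ge0,
\end{equation}
with some $\rho>0$. The value $\frac14$ is immaterial. Long range perturbations of a cone can be put in this form (\cite[Proposition A.1]{BM}), and the scattering metrics of \cite{Melrose} are included.

The obstacle is a compact set $\cO$ away from the end. Put $M=X\setminus\cO$ and $M_R=M\setminus\{r\ge R\}$. The space $L^2_\loc$ refers to the sets $M_R$. Let $\der$ be the closure of the exterior derivative on $C_0^\infty(M)$, let $\delta=\der^*$, and let $\Delta=\der\delta+\delta\der$ be the Laplacian with relative boundary conditions. We assume only that restriction from $\dom\der\cap\dom\delta$ to $L^2(M_R)$ is compact. This holds for Lipschitz obstacles (\cite{Picard}). On $p$-forms, $R_\lambda=(\Delta-\lambda^2)^{-1}$ is the resolvent, $(u_j)$ is an orthonormal basis of $\ker_{L^2}\Delta$, and $P$ is the projection onto this kernel.

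Data at infinity are written $\Phi=\Phi_t+\der r\wedge\Phi_n$, with $\Phi_t,\Phi_n$ forms on $N$ of degrees $p$ and $p-1$. They are identified with the forms $r^p\Phi_t+r^{p-1}\der r\wedge\Phi_n$ on the cone. Radial parallel transport to infinity and multiplication by the square root of the volume density turn a form $u$ on the end into a family $\hat u(r)=(1+O(r^{-\rho}))r^{\frac{d-1}2}u$ of such data. This map is unitary onto $L^2(\der r;L^2(N))$. For smooth $\Phi$ and small $\lambda>0$, the generalised eigenfunction $E_\lambda(\Phi)$ solves $(\Delta-\lambda^2)E_\lambda(\Phi)=0$ with
$$
 \hat E_\lambda(\Phi)=\ee^{-\rmi\lambda r+\rmi\pi\frac{d-1}4}\Phi+\ee^{\rmi\lambda r-\rmi\pi\frac{d-1}4}\Psi_\lambda(\Phi)+o(1)\quad\text{in }\mathcal D'(N),\quad r\to\infty.
$$
It is constructed in Section \ref{outgoing}. The map $\Psi_\lambda$ is the scattering matrix.

Let $\mathcal L^q$ consist of the harmonic parts of the pull-backs to $\{1\}\times N$ of those $q$-forms in $\dom\der$ that are closed on $M_1$. For smooth obstacles it is the image of $H^q(\overline M,\partial\cO)\to H^q(N)$. Split the $L^2$ $q$-forms on $N$ as
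$$
 \cE^q=\{\text{exact forms}\}\oplus\mathcal L^q,\qquad \cB^q=(\cE^q)^\perp .
$$
In both spaces choose an orthonormal basis of real eigenforms, $\Delta_N\psi=\mu_\psi^2\psi$, and put
\begin{equation}\label{nu}
 a_\psi=q+1-\tfrac d2\ \ (\psi\in\cB^q),\qquad a_\psi=\tfrac d2-q\ \ (\psi\in\cE^q),\qquad \nu=\nu_\psi=\sqrt{a_\psi^2+\mu_\psi^2}.
\end{equation}
A {\sl channel} is a datum $\Phi=\psi$ with $q=p$ (tangential) or $\Phi=\der r\wedge\psi$ with $q=p-1$ (normal). It is {\sl principal} if it lies in $\cK=\cE^p\oplus\der r\wedge\cB^{p-1}$. Its {\sl order} $\kappa$ is $\nu$ if it is principal and $\nu+1$ otherwise. The least order is denoted by $\tau$. With $\alpha=p-\frac d2$, the operator
$$
 B\Phi=\der_N\Phi_n-\alpha\Phi_t+\der r\wedge(\delta_N\Phi_t+\alpha\Phi_n)
$$
is self-adjoint in $\cK$, and $B^2=\nu^2$ on each principal channel.

Put $x_\nu=r^\nu$, $y_\nu=r^{-\nu}/2\nu$ for $\nu>0$, and $x_0=\log r$, $y_0=1$. Suppose first that $h(r)=h$. The {\sl static field} of a principal channel $\Phi$ is the closed and co-closed $p$-form $W_\Phi=\der U$ (if $\Phi$ is normal) or $W_\Phi=-\delta U$ (if $\Phi$ is tangential) for which the projection to $\cK$ of $r^{\frac d2-1}\der r\wedge U$, respectively $r^{\frac d2-1}\iota_{\partial_r}U$, has the form
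\begin{equation}\label{static}
 w=x_\nu\Phi+\sum_{\Phi'}\Gamma_{\Phi'\Phi}\,y_{\nu'}\Phi'.\qquad\text{On the end,}\quad W_\Phi=r^{-\frac d2}(r\partial_r+B)w.
\end{equation}
Here $\der$ and $\delta$ carry their boundary conditions. In Euclidean space $\Gamma$ encodes the capacity and the polarisation tensors. For a general metric we replace $h(r)$ by $h$ on $r>R$, solve this problem weakly, and let $R\to\infty$ through powers of two. By Lemma \ref{limits} the limit $W_\Phi$ exists if $\nu<\tau+\rho$, and the limit $\Gamma_{\Phi'\Phi}$ exists if $\nu+\nu'<\rho$. {\sl Outside these ranges we set them equal to zero.} Both are extended linearly in $\Phi$.

Finally, let $K$ be the diagonal matrix on principal channels with entries
\begin{gather*}
 K_0=\frac1{\log(-\rmi\lambda/2)+\gamma},\qquad K_\nu=\frac{\Gamma(-\nu)}{2\Gamma(1+\nu)}\Big(\frac{-\rmi\lambda}2\Big)^{2\nu}\ \ (0<\nu<1),\\
 K_1=\tfrac14\lambda^2(-\log\lambda),\qquad K_\nu=0\ \ (\nu>1).
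\end{gather*}
Here $\gamma$ is Euler's constant and $\Gamma(\cdot)$ is the Gamma function. The matrix $K$ has finite rank and tends to zero with $\lambda$. Put $c_\nu=(\lambda/2)^\nu/\Gamma(1+\nu)$ for $\nu>0$, $c_0=-K_0$, and
$$
 C_\nu(\lambda)=\sqrt{2\pi/\lambda}\;\ee^{\rmi\pi(d-2\nu)/4}c_\nu .
$$

\subsection{The main theorems}\label{main}

Throughout, $\sigma$ is any number with $0<\sigma<\rho$.

\begin{theorem}\label{thmE}
As $\lambda\to0_+$ the following hold in $L^2_\loc$.
\begin{itemize}
\item If $\Phi$ is a principal channel, then
\begin{equation}\label{Eexp}
 E_\lambda(\Phi)=C_\nu(\lambda)\Big(\sum_{\Phi'}\big[(1-K\Gamma)^{-1}\big]_{\Phi'\Phi}W_{\Phi'}+O(\lambda^2)\Big)+O(\lambda^{\tau+\sigma-\frac12}).
\end{equation}
If $\kappa<\tau+\rho$, then $W_\Phi\ne0$.
\item For any other channel $E_\lambda(\Phi)=O(\lambda C_\nu(\lambda))+O(\lambda^{\tau+\sigma-\frac12})$. If $\kappa<\tau+\rho$, then $E_\lambda(\Phi)/\lambda C_\nu(\lambda)$ has a non-zero limit.
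\end{itemize}
\end{theorem}

An $L^2$-harmonic form appears as the leading coefficient when the growth of an exact static field cancels that of a co-exact one.

\begin{theorem}\label{thmH}
Let $\Phi\in\cK$ satisfy $B\Phi=-\nu\Phi$ with $0<\nu<\tau+\rho$. Then the limits $a_j(\Phi)=\lim_{r\to\infty}r^{\nu+\frac12}\ip{\Phi}{\hat u_j(r)}$ exist, and $W_\Phi=\sum_ja_j(\Phi)u_j$.
\end{theorem}

\begin{theorem}\label{thmR}
As $\lambda\to0$ in $\Im\lambda\ge0$, in the operator norm of every $L^2(M_R)$,
$$
 R_\lambda=-\frac P{\lambda^2}+\frac1{\lambda^2}\sum_{\nu,\nu'\le1}\big[(1-K\Gamma)^{-1}K\big]_{\Phi'\Phi}\ip{\cdot}{W_\Phi}W_{\Phi'}+O\big(1+|\lambda|^{2\tau+\sigma-2}\big).
$$
\end{theorem}

This is the entire singular part as soon as $\rho>2-2\tau$.

\begin{theorem}\label{thmS}
For principal channels with $\nu,\nu'>0$ and $\lambda\to0_+$,
$$
 \ip{\Psi_\lambda(\Phi)}{\Phi'}=\ee^{\frac{\rmi\pi}2(d-\nu-\nu')}\Big(\delta_{\Phi'\Phi}+\rmi\pi c_\nu c_{\nu'}\big[\Gamma(1-K\Gamma)^{-1}\big]_{\Phi'\Phi}\Big)+O\big(\lambda^{\nu+\nu'+2}+\lambda^\sigma\big).
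$$
\end{theorem}

In the next two theorems $d\ge3$, $(N,h)$ is the unit sphere, $M$ is connected, and $\cO$ is empty or the closure of a Lipschitz open set. Data are then $\Lambda^p\mathbb C^d$-valued functions on the sphere. If $p=1$ and $\cO\ne\emptyset$, put $\ell_*=1$ and $P^{(1)}=\ip{\cdot}{W_{\Phi_0}}W_{\Phi_0}$, where $\Phi_0$ is $\der r$ normalised in $L^2(N)$. Otherwise put $\ell_*=2$ and $P^{(1)}=0$. As in \cite{SW}, let $C_{d,\ell}=(-\rmi)^\ell\sqrt{2\pi}\,2^{1-\ell-d/2}/\Gamma(\ell+\frac d2)$.

\begin{theorem}\label{thmEucl}
Let $\Phi$ be a spherical harmonic of degree $\ell<\ell_*+\rho$. Then the multipole coefficients $a_j(\Phi)=\lim_{r\to\infty}r^{\ell+d-2}\ip{\Phi}{u_j(r\,\cdot)}$ exist, and
\begin{multline*}
 E_\lambda(\Phi)=-(d-2+2\ell)C_{d,\ell}\,\lambda^{\ell+\frac{d-5}2}\big(1-K_{\frac d2-1}P^{(1)}\big)\sum_ja_j(\Phi)u_j\\
 +O\big(\lambda^{\ell+\frac{d-1}2}\big)+O\big(\lambda^{\ell_*+\sigma+\frac{d-5}2}\big).
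\end{multline*}
If $\ell\ge\ell_*+\rho$, then $E_\lambda(\Phi)=O(\lambda^{\ell_*+\sigma+\frac{d-5}2})$. Moreover,
$$
 R_\lambda=\lambda^{-2}\big(-P+K_{\frac d2-1}P^{(1)}\big)+O\big(1+|\lambda|^{2\ell_*+d-6+\sigma}\big).
$$
\end{theorem}

Note that $K_{\frac d2-1}$ is $\rmi\lambda$ for $d=3$, $\frac14\lambda^2(-\log\lambda)$ for $d=4$, and zero for $d\ge5$. Neither the range of $\ell$ nor the range of $\sigma$ can be enlarged.

\begin{theorem}\label{thmsharp}
Let $g$ be Euclidean outside a compact set, $1\le p\le d-1$ and $\rho>0$. Let $\Phi\neq0$ be a spherical harmonic of degree $\ell\ge\ell_*+\rho$, with $\Phi_n\ne0$ if $\ell_*=1$. Then $g$ can be changed outside an arbitrarily large compact set so that \eqref{metric} holds and $\lambda^{-\ell_*-\rho-\frac{d-5}2}E_\lambda(\Phi)$ has no limit in $L^2_\loc$. In particular $\lambda^{-\ell-\frac{d-5}2}E_\lambda(\Phi)$ has no limit.

If $\ell_*=1$ and $\rho$ is an integer, there is also such a change of $g$ for which \eqref{Eexp} with $\sigma=\rho$ fails in some channel.
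\end{theorem}

\begin{rem}\label{exact}\rm
If $h(r)=h$ for large $r$, the remainders containing $\sigma$ are absent, and the expansions hold for bounded $|\arg\lambda|$. For smooth obstacles the eigenfunction expansions hold in $C^\infty$ up to the boundary. Theorem \ref{thmEucl} therefore contains \cite[Theorem 1.4]{SW} and the singular terms in \cite[Theorems 1.5 and 1.6]{SW}. The explicit terms there vanish when $P=0$, whereas Theorem \ref{thmE} gives a non-zero leading term in every channel.
\end{rem}

\subsection{Plan of the paper}

Section \ref{maxwell} rewrites the Maxwell system on $M_R$ as a coercive problem, for all $R$ up to a small multiple of $1/|\lambda|$. The unknowns are the fields instead of the potentials, which removes zero eigenvalues and resonances from the analysis. Section \ref{outgoing} treats the region beyond $1/|\lambda|$. Section \ref{expansions} adds the tail of the metric one dyadic shell at a time. Harmonic forms are identified in Section \ref{harmonic}, and Section \ref{bumps} computes the effect of a distant perturbation. Section \ref{proofs} assembles the theorems.

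Several ingredients are borrowed. Separation of variables for forms on cones is due to Cheeger (\cite{Cheeger}). The space $\mathcal L^q$ plays a similar role for cylindrical ends (\cite{MS}). The pairing $\Omega_R$ below is a variant of helicity (\cite{AK}). Section \ref{outgoing} uses the methods of Ikebe and Sait\=o (\cite{IS}) and Eidus (\cite{Eidus}). Approximation by metrics with an exact end was suggested in \cite[Section 1.4]{SW}.

\subsection{Possible extensions}

Our estimates are local in space, so they do not replace the global description of the kernel in \cite{GS}. We also do not treat the Birman--Krein formula. For $\kappa\ge\tau+\rho$ we give only an upper bound, and Theorem \ref{thmsharp} shows that a leading term would need further hypotheses on the metric.

\section{The Maxwell system on a bounded region}\label{maxwell}

From now on $R,S\ge1$ are powers of two, and a dot means $r\partial_r$. We write $A\lesssim A'$ if $A\le C_\epsilon R^\epsilon A'$ for every $\epsilon>0$, with $C_\epsilon$ independent of $R$ and $\lambda$.

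\subsection{Separation of variables}

Fix $0\le q\le d-1$, drop $q$ from $\cE^q,\cB^q$, and put $a=q+1-\frac d2$. On pairs $u=(E,H)$ of degrees $q,q+1$ the operator $Du=(\delta H,\der E)$ is self-adjoint. Let $E_\psi=\int E\wedge *_h\psi$ and $H_\psi=\int\psi\wedge *H$, integrated over $\{r\}\times N$, and put
$$
 (w_\psi,\eta_\psi)=(r^{-a}E_\psi,\ r^aH_\psi)\ \ (\psi\in\cB),\qquad (w_\psi,\eta_\psi)=(r^{a-1}H_\psi,\ -r^{1-a}E_\psi)\ \ (\psi\in\cE).
$$
Primes mark the quantities belonging to a second pair $u'$. Green's formula reads
\begin{equation}\label{green}
 \ip{Du}{u'}_{M_R}-\ip u{Du'}_{M_R}=\sum_\psi\big(w_\psi\bar\eta'_\psi-\eta_\psi\bar w'_\psi\big)(R).
\end{equation}
It says that the form
$$
 \Omega_R=\ip u{Du'}_{M_R}-\sum_\psi\eta_\psi\bar w'_\psi(R)
$$
is Hermitian. Let $V_R$ be the space of restrictions to $M_R$ of the fields $F=(F_1,F_2)=Du$.

Describe $u$ by $(E,*H)$ and $F$ by $(\der{*H},\der E)$. Then $V_R$, $w$, $\eta$ and $\Omega_R$ do not involve $g$, and we always compare different metrics in this way. On the end these objects can thus be computed with the cone metric. Only the inner product on $V_R$ depends on $g$, and it differs from the conic one by a pointwise factor $1+O(r^{-\rho})$.

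On the cone define
$$
\begin{array}{llll}
 e_\psi=(r^a\psi,0),&e^*_\psi=(0,r^a\der r\wedge\psi),&e^\circ_\psi=(0,r^a\der_N\psi)&(\psi\in\cB),\\[2pt]
 e_\psi=(0,r^a\der r\wedge\psi),&e^*_\psi=(-r^a\psi,0),&e^\circ_\psi=(-r^{a-2}\der r\wedge\delta_N\psi,0)&(\psi\in\cE).
\end{array}
$$
For functions $w,\eta$ of $r$ one computes
\begin{gather*}
 D(we_\psi)=r^{-1}(\dot w+a_\psi w)e_\psi^*+we_\psi^\circ,\\
 D(r^{-1}\eta e_\psi^*)=-r^{-2}(\dot\eta-a_\psi\eta)e_\psi,\qquad D(we_\psi^\circ)=r^{-2}\mu_\psi^2we_\psi .
\end{gather*}
We have $u=\sum(w_\psi e_\psi+r^{-1}\eta_\psi e^*_\psi)+u_0$, where $u_0$ consists of the normal part of $E$ and the tangential part of $H$. Exact forms lie in $\cE$ and co-exact forms in $\cB$, so $Du_0$ lies in the span of the $e_\psi$. Hence $F=\sum\big(D(w_\psi e_\psi)+r^{-1}Y_\psi e_\psi\big)$ with functions $Y_\psi(r)$. Omitting the index $\psi$ on $w,Y,\mu$, we obtain
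\begin{gather}
 \ip F{F'}^{\mathrm{cone}}_{S<r<R}=\sum_\psi\int_S^R\Big((\dot w+a_\psi w)\overline{(\dot w'+a_\psi w')}+\mu^2w\bar w'+Y\bar Y'\Big)\frac{\der r}r,\label{energy}\\
 \Omega_R-\Omega_S=\sum_\psi\int_S^R\big(w\bar Y'+Y\bar w'\big)\,\der r.\label{helicity}
\end{gather}
The first formula is orthogonality. For the second put $u_1=\sum w_\psi e_\psi$ and $u_2=u-u_1$. On the shell $\ip u{Du'}=\ip{u_1}{Du_2'}+\ip{u_2}{Du_1'}$, and one applies \eqref{green} to the last term.

The solutions of $Du=\lambda u$ on the cone are sums of the pairs $u_\psi[w]=we_\psi+\lambda^{-1}D(we_\psi)$, for which
\begin{equation}\label{bessel}
 \ddot w=(\nu^2-\lambda^2r^2)w,\qquad\lambda\eta=\dot w+a_\psi w.
\end{equation}

\subsection{Coercivity}

Put $|w|^2=\sum(1+\nu_\psi)|w_\psi|^2$ and
$$
 \|F\|_R^2=\|F\|^2_{L^2(M_R)}+|w(R)|^2,\qquad \fb_R(F,F')=\ip F{F'}_{M_R}+\sum_\psi(\nu_\psi-a_\psi)w_\psi\bar w_\psi'(R).
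$$

\begin{lemma}\label{basic}
The space $V_R$ is closed in $L^2(M_R)$, and $w$ and $\Omega_R$ depend only on $F$ and $F'$. Uniformly in $S\le R$,
\begin{gather*}
 \|F\|_R^2-\sum_{\nu_\psi=0}|w_\psi(R)|^2\le C\,\fb_R(F,F),\qquad \|F\|_R^2\le C\log(2R)\,\fb_R(F,F),\\
 \|F\|_S^2\le C\log(2R/S)\|F\|_R^2,\qquad|\Omega_R(F,F')|\le CR\,\|F\|_R\|F'\|_R .
\end{gather*}
\end{lemma}

\begin{proof}
Consider the de Rham complexes on $M_R$ with relative conditions at $\cO$ and with absolute or relative conditions at $r=R$. By our compactness assumption and Gaffney's inequality at $r=R$, their Laplacians have compact resolvent. So $\der$ and $\delta$ have closed range, and $V_R$ is closed.

By \eqref{energy} and the trace inequality on an interval, the terms of $|w(r)|^2$ with $\mu_\psi>0$ add up to at most $C\|F\|^2$, the norm being taken over the shell between $r/2$ and $r$. Conversely, $w_\psi(r)=\chi(r/R)(r/R)^{\nu_\psi}w_\psi(R)$, with a cutoff $\chi$, realises any trace by a field with $\|F\|_R\le C|w(R)|$. Thus $w(R)$ is continuous in the graph norm of $u$, and by \eqref{green} so is $\eta(R)$ in the dual norm. This justifies \eqref{green} on the whole domain.

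Suppose $F=0$. Then $w_\psi=0$ if $\mu_\psi>0$. For harmonic $\psi\in\cB$ the same follows from the definition of $\mathcal L^q$. For $\psi\in\mathcal L^q$ choose $u'=(E',0)$ with $E'$ closed on $M_1$ and with harmonic part $\psi$. Then $w'=0$, and \eqref{green} gives $w_\psi(1)=0$, hence $w_\psi=0$. So $w$ depends only on $F$. The Hermitian form $\Omega_R$ vanishes when $F'=0$, so it descends to $V_R$ too. By the open mapping theorem $w(1)$ and $\Omega_1$ are bounded in the norm of $L^2(M_1)$.

For the finitely many harmonic $\psi$, the norm of $\dot w_\psi+a_\psi w_\psi$ in $L^2(\der r/r)$ is at most $C\|F\|_{L^2(M_R)}$. Integrate from $1$ if $a_\psi>0$, from $R$ if $a_\psi<0$, and from either end if $a_\psi=0$. Since $\nu_\psi-a_\psi>0$ when $a_\psi<0$, this gives the first two inequalities and $|w(r)|^2\le C\log(2R/r)\|F\|_R^2$ for $1\le r\le R$. The third follows, and so does the fourth by \eqref{helicity} and $\int_1^R r\log(2R/r)\,\der r\le CR^2$.
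\end{proof}

A field in $V_S$ can be extended to $V_R$ by any $(w,Y)$ that makes \eqref{energy} finite and has the right value $w(S)$. Indeed, after subtracting an arbitrary extension we may assume that the field is zero on $M_S$. Then take $u=\sum(w_\psi e_\psi+r^{-1}\eta_\psi e^*_\psi)$ with $\dot\eta_\psi-a_\psi\eta_\psi=-rY_\psi$ and $\eta_\psi(S)=0$.

The two components split $V_R$ into {\sl blocks} $V_R^1\oplus V_R^2$. The first carries the $w_\psi$ with $\psi\in\cE$, the second those with $\psi\in\cB$. The form $\fb_R$ is block diagonal and $\Omega_R$ is off-diagonal.

The functions $j_\psi=J_\nu(\lambda r)/c_\nu$ and $k_\psi=\frac{\rmi\pi}2c_\nu H^{(1)}_\nu(\lambda r)$ solve \eqref{bessel}, and $k_\psi\, r\partial_rj_\psi-j_\psi\dot k_\psi=1$. Define
\begin{equation}\label{form}
 \fa_R(F,F')=\ip F{F'}_{M_R}-\lambda\Omega_R(F,F')+\sum_\psi n_\psi w_\psi\bar w_\psi'(R),\qquad n_\psi=-a_\psi-\dot k_\psi/k_\psi .
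\end{equation}
If $Du=\lambda u+f$ and $F=Du$, the definition of $\Omega_R$ gives
\begin{equation}\label{weak}
 \fa_R(F,F')=\ip f{F'}_{M_R}+\sum_\psi(\lambda\eta_\psi+n_\psi w_\psi)\bar w'_\psi(R).
\end{equation}

\begin{lemma}\label{coercive}
There is $z_0\in(0,1)$ such that $\Re\fa_R(F,F)\ge\frac14\fb_R(F,F)$ whenever $0<|\lambda|R\le z_0$ and $\Im\lambda\ge0$.
\end{lemma}

\begin{proof}
Let $z=|\lambda|R$ be small. Lemmas \ref{basic} and \ref{hankel}(a) give
$$
 \Re\fa_R(F,F)\ge\tfrac12\fb_R(F,F)+\frac c{|\log z|}\sum_{\nu_\psi=0}|w_\psi(R)|^2-Cz\|F\|_R^2 .
$$
The middle term plus $\frac14\fb_R(F,F)$ is at least $c'|\log z|^{-1}\|F\|_R^2$, which dominates the last term.
\end{proof}

\subsection{Decay towards the interior}

Let $\nu_i\in[0,\infty]$ be the least $\nu_\psi$ in block $i$, and put $\tau_i=\min(\nu_i,\nu_{3-i}+1)$. Then $|\tau_1-\tau_2|\le1$, and $\tau_i\ge\tau$ if $F_i$ has degree $p$. Call $F$ a {\sl $\zeta$-solution on $M_R$} if $\ip F{F'}_{M_R}=\zeta\Omega_R(F,F')$ whenever $w'(R)=0$.

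\begin{lemma}\label{interior}
If $|\zeta|R\le1$, every $\zeta$-solution on $M_R$ satisfies $\|F_i\|_S\lesssim(S/R)^{\tau_i}\|F\|_R$ for $S\le R$.
\end{lemma}

\begin{proof}
For $\tau_i=0$ this is part of Lemma \ref{basic}. Let $\tau_i>0$. Extension by zero shows that $F$ is a $\zeta$-solution on $M_S$. So $(\fb_S-\zeta\Omega_S)(F,F')$, for $F'\in V^i_S$, is a functional of $w'(S)$. Let $N(S)$ be its norm. By Lemma \ref{basic} and its proof,
$$
 N(R)\le C\|F\|_R,\qquad\|F_i\|_S\le C\big(N(S)+|\zeta|S\|F\|_S\big).
$$
Extend $F'$ to $M_{2S}$ by $w'_\psi(r)=(r/S)^{-\nu_\psi}w_\psi'(S)$ and $Y'=0$. For the conic inner product on the shell, \eqref{energy} gives $\fb_{2S}(F,F')=\fb_S(F,F')$. For $g$ the difference is at most $CS^{-\rho}\|F_i\|_{2S}|w'(S)|$. With \eqref{helicity} we get
$$
 N(S)\le(2^{-\tau_i}+CS^{-\rho})N(2S)+C|\zeta|S\|F\|_{2S}.
$$
Since $\sum_SS^{-\rho}<\infty$, iteration yields
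$$
 \|F_i\|_S\le C(S/R)^{\tau_i}\|F\|_R+C\sum_{S\le S'\le R}(S/S')^{\tau_i}(S'/R)\|F\|_{S'} .
$$
A bound $\|F\|_{S'}\lesssim(S'/R)^\theta\|F\|_R$ therefore gives the exponent $\min(\tau_i,\theta+1)$ for $F_i$. Starting from $\theta=0$ we reach $\theta=\min(\tau_1,\tau_2)$ in finitely many steps. One more step proves the claim.
\end{proof}

\section{Outgoing forms and stationary scattering theory}\label{outgoing}

In this section a prime is $\partial_r$, and norms and inner products of $v=\hat u$ are taken on $N$. By the Weitzenb\"ock formula and \eqref{metric}, the operators act on $v$ as
$$
 \Delta=-\partial_r^2+r^{-2}L(r),\qquad D=\mathsf c\,\partial_r+r^{-1}A(r),\qquad \mathsf c(E,H)=(-\iota_{\partial_r}H,\der r\wedge E).
$$
Here $L$ and $A$ are symmetric differential operators on $N$ of orders two and one, and $L$ has positive scalar principal symbol. Their coefficients differ from those of the conic operators $L_\infty,A_\infty$ by $O(r^{-\rho})$, in the sense of \eqref{metric}. Fix $0<2\beta<\min(\rho,1)$. We call $v$ {\sl outgoing} if both $r^{-1-2\beta}\|v\|^2$ and
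$$
 \mathcal R(v)=r^{2\beta-1}\big(\|v'-\rmi\lambda v\|^2+r^{-2}\|v\|_{H^1}^2\big)
$$
are integrable at infinity. If $\Im\lambda>0$, then $R_\lambda f$ is outgoing for every $f\in L^2$.

Let $\lambda\neq0$ be small with $\Im\lambda\ge0$, and choose $R$ with $z_0/8\le|\lambda|R\le z_0/2$. {\sl Rescaling} means replacing $g,r,\lambda$ by $R^{-2}g,r/R,\lambda R$. Afterwards $|\lambda|$ is comparable to one, and the errors in \eqref{metric} are $O(R^{-\rho}r^{-\rho})$.

\begin{lemma}\label{radiation}
Let $R$ be large, rescale, and let $r_0\in\{\frac12,1\}$. If $v$ is outgoing and $(\Delta-\lambda^2)v=f$ on $r>r_0$, then
$$
 \int_{r_0}^\infty r^{-1-2\beta}\|v\|^2+\int_2^\infty\mathcal R(v)\le C\int_{r_0}^{2r_0}\|v\|^2+C\int_{r_0}^\infty r^{1+2\beta}\|f\|^2 .
$$
\end{lemma}

\begin{proof}
Choose $C_0$ so that $Q_r(v)=r^{-2}\ip{(L+C_0)v}v$ is comparable to $r^{-2}\|v\|^2_{H^1}$. For $r\ge r_1$ large we have $-r\partial_rQ_r\ge\frac32Q_r$. Suppose first that $v=0$ for $r\le r_1$. Put $\tilde f=f+C_0r^{-2}v$ and $b=v'-\rmi\lambda v$. The equation gives
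\begin{gather*}
 \big(\|b\|^2-Q_r(v)\big)'=-(\partial_rQ_r)(v)+2\Im\lambda\,\big(\|b\|^2+Q_r(v)\big)-2\Re\ip{\tilde f}b,\\
 \big(|\lambda|^2\|v\|^2+\Im(\bar\lambda\ip bv)\big)'=\Im\big(\bar\lambda\ip{v'}v\big)'\le|\lambda|\,\|\tilde f\|\,\|v\|.
\end{gather*}
Multiply the first line by $r^{2\beta}$ and integrate. The term at infinity vanishes along a sequence, because $v$ is outgoing. Hence $\int\mathcal R(v)\le C\int r^{1+2\beta}\|\tilde f\|^2$. The second line gives $\|v(r)\|^2\le C\|b(r)\|^2+C\int\|\tilde f\|\|v\|$, so $\int r^{-1-2\beta}\|v\|^2$ has the same bound. The contribution of $C_0r^{-2}v$ is absorbed for large $r_1$, as $2\beta-3<-1-2\beta$.

For general $v$, a cutoff and interior elliptic estimates now give the claim with $\int_{r_0}^{r_2}\|v\|^2$ on the right, for a fixed $r_2$. If the lemma were false, there would be a sequence with $R\to\infty$, left side one and right side tending to zero. A subsequence converges locally to a non-zero solution of the conic equation that vanishes on $(r_0,2r_0)$. Expansion in eigenfunctions of $L_\infty$ shows that this is impossible.
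\end{proof}

In the next lemma $u$ solves $Du=\lambda u$ on $r>R/4$. Either $\hat u$ is outgoing, or $\lambda>0$ and $\hat u-\hat u_\psi[j_\psi]$ is outgoing for a fixed $\psi$. In the first case all terms containing $\psi$ are omitted. Hats on the pairs $u_\psi[\cdot]$ refer to the cone metric.

\begin{lemma}\label{exterior}
Let $I=\|\lambda u\|_{L^2(R/2<r<R)}+|k_\psi(R)|^{-1}$ and $\fr_\phi=(\lambda\eta_\phi+n_\phi w_\phi-\delta_{\phi\psi}/k_\psi)(R)$. Then $\|\fr\|_{\ell^2}\lesssim R^{-\rho}I$. In the second case, for fixed $\phi$ with $\nu_\phi>0$, the limit $T_\phi=\lim_{r\to\infty}\lambda\ip{\mathsf c\hat u}{\hat u_\phi[j_\phi]}$ exists, and
$$
 \big|T_\phi-(w_\phi-\delta_{\phi\psi}j_\psi)(R)/k_\phi(R)\big|\lesssim R^{\nu_\phi-\rho}I .
$$
\end{lemma}

\begin{proof}
Rescale and normalise $I=1$. Put $v=\hat u$ and $v_{\mathrm o}=v-\hat u_\psi[j_\psi]$. Then $(\Delta-\lambda^2)v_{\mathrm o}=O(r^{-2})$, so Lemma \ref{radiation} gives $\int_{1/2}^\infty r^{-1-2\beta}\|v\|^2\le C$. Let $v_\phi$ be the complex conjugate of $\hat u_\phi[k_\phi/k_\phi(1)]$. Its components are eigenforms on $N$ with eigenvalue $\mu_\phi^2$. Lemma \ref{radiation} on the cone, with $r_0=1$, and Lemma \ref{hankel} give $\int_1^\infty r^{-1-2\beta}\|v_\phi\|_{H^1}^2\le C(1+\nu_\phi)^4$. Therefore
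\begin{equation}\label{wronski}
 \ip{\mathsf cv_{\mathrm o}}{v_\phi}'=-r^{-1}\ip v{(A-A_\infty)v_\phi}
\end{equation}
has $L^1(1,\infty)$-norm at most $CR^{-\rho}(1+\nu_\phi)^2$. Since $\mathsf c$ is skew,
$$
 2\ip{\mathsf cv_{\mathrm o}}{v_\phi}=\ip{(\mathsf c+\rmi)v_{\mathrm o}}{v_\phi}-\ip{v_{\mathrm o}}{(\mathsf c-\rmi)v_\phi}.
$$
The equation and the outgoing condition give $(\mathsf c+\rmi)v_{\mathrm o}\in r^{\frac12-\beta}L^2$. Also $v_\phi=O(1)$ and $(\mathsf c-\rmi)v_\phi=O(r^{-1})$. So the pairing tends to zero along a sequence of radii.

For conic pairs, the pairing is the right side of \eqref{green}. By \eqref{bessel} its value at $r=1$ is therefore $-\fr_\phi/\lambda+O(R^{-\rho}(1+\nu_\phi))$. Hence $|\fr_\phi|\le CR^{-\rho}(1+\nu_\phi)^2$. Elliptic regularity near $r=1$ gives $|\fr_\phi|\le C_m(1+\nu_\phi)^{-m}$ for every $m$. Interpolating these bounds and using Weyl's law proves the first claim.

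For the second, use the analogue of \eqref{wronski} for $\lambda\ip{\mathsf cv}{\hat u_\phi[j_\phi]}$. Up to the stated error, its limit equals the value at $r=R$ of
$$
 w_\phi(r\partial_r+a_\phi)j_\phi-\lambda\eta_\phi j_\phi=(w_\phi-\delta_{\phi\psi}j_\psi)/k_\phi-\fr_\phi j_\phi .\qedhere
$$
\end{proof}

\begin{lemma}\label{commute}
Let $\lambda\ne0$ be real, let $v=\hat u$ be outgoing, and let $(\Delta-\lambda^2)v$ be $O(r^{-2})$ with all derivatives. Then $\der u$ and $\delta u$ are outgoing.
\end{lemma}

\begin{proof}
We have $\widehat{\der u}=\rmi\lambda\,\der r\wedge v+e$ with $e\in r^{\frac12-\beta}L^2$. As $\der$ commutes with $\Delta$ and $[L,\der r\wedge]$ has order one, $(\Delta-\lambda^2)e$ lies in the same space. By elliptic estimates on unit balls so do $e'$ and $r^{-1}\nabla_Ne$. Both terms are thus outgoing. The argument for $\delta$ is the same.
\end{proof}

\begin{proposition}\label{lap}
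For small real $\lambda\ne0$ and $f\in L^2$ with $r^{\frac12+\beta}f\in L^2$ on the end, the equation $(\Delta-\lambda^2)E=f$ has exactly one outgoing solution satisfying the boundary conditions. It is the limit in $L^2_\loc$ of $R_\zeta f$ as $\zeta\to\lambda$ with $\Im\zeta>0$.
\end{proposition}

\begin{proof}
Let $f=0$. By Lemma \ref{commute} the pairs $u=(\delta\der E,\lambda\der E)$ and $u=(\lambda\delta E,\der\delta E)$ are outgoing solutions of $Du=\lambda u$. For $F=\lambda u$, \eqref{weak} and Lemmas \ref{coercive} and \ref{exterior} give $\|F\|_R\lesssim R^{-\rho}\|F\|_R$. So $u$ vanishes on $M_R$, and then everywhere by Lemma \ref{radiation}. Hence $\der E=0$, $\delta E=0$ and $E=0$.

Lemma \ref{radiation} bounds the outgoing norms of $R_\zeta f$ by the weighted norm of $f$ and a local $L^2$-norm. Integration by parts with a cutoff then bounds $\der R_\zeta f$ and $\delta R_\zeta f$ locally. If the local norms were unbounded, our compactness assumption would give, after normalisation, a non-zero outgoing solution with $f=0$. So they are bounded, and every limit point is the unique outgoing solution.
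\end{proof}

This defines $R_\lambda$ for small real $\lambda\neq0$. Put $E_\lambda(\Phi)=U-R_\lambda(\Delta-\lambda^2)U$, where $U$ is supported in the end and $\hat U=\ee^{-\rmi\lambda r+\rmi\pi(d-1)/4}\Phi$ for large $r$. The pairing $z(r)$ of the outgoing part with a smooth datum satisfies $z''+\lambda^2z\in L^1$. By the outgoing condition $\ee^{-\rmi\lambda r}z(r)$ converges, which defines $\Psi_\lambda(\Phi)$.

Lemma \ref{commute} and uniqueness give $\der E_\lambda(\Phi)=-\rmi\lambda E_\lambda(\der r\wedge\Phi)$ and $\delta E_\lambda(\Phi)=\rmi\lambda E_\lambda(\iota_{\partial_r}\Phi)$. Comparing incoming coefficients with the large argument asymptotics of $J_\nu$, we find
\begin{equation}\label{dictionary}
 \big(E_\lambda(\psi),-\rmi E_\lambda(\der r\wedge\psi)\big)=\begin{cases}-\rmi C_\nu(\lambda)\,\lambda u^\psi,&\psi\in\cB,\\ -C_\nu(\lambda)\,\lambda u^\psi,&\psi\in\cE,\end{cases}
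\end{equation}
where $Du^\psi=\lambda u^\psi$ on $M$ and $\hat u^\psi-\hat u_\psi[j_\psi]$ is outgoing.

\section{Expansions near zero}\label{expansions}

Fix $q$, a block $i$ and a radius $S_0$. In this section $\tau$ may be any number in $[0,\tau_i]$. A {\sl test form} is a pair $f$ with $\|f\|\le1$, supported in $M_{S_0}$, whose only non-zero component is the $i$-th.

\subsection{Truncated problems}

We use \eqref{form} with three choices of $(\lambda,j_\psi,k_\psi)$. The {\sl true} one is as above. The {\sl static} one is $(0,x_\nu,y_\nu)$ and gives the form $\fb_R$. The {\sl model} one is $(0,x_\nu,k^*_\psi)$ with $k_\psi^*=y_\nu+K_\nu x_\nu$, and gives a form $\fa_R^*$. In each case the two functions solve \eqref{bessel} and have Wronskian one.

Let $F^R\in V_R$ solve the equation in which the form equals one of the {\sl sources}
$$
 F'\mapsto\ip f{F'}\quad(s_1=-\tau),\qquad F'\mapsto\bar w'_\psi(R)/k_\psi(R)\quad(s_1=\nu_\psi).
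$$
An {\sl observable} is either $\ip{F^R}{f'}$ for a test form $f'$ ($s_2=-\tau$), or the number $T_\phi$ in
\begin{equation}\label{amplitude}
 w_\phi=\delta_{\phi\psi}j_\psi+T_\phi k_\phi
\end{equation}
at $r=R$ ($s_2=\nu_\phi$). Put $s=s_1+s_2$. The values of the observable in the three cases are $\Theta_R$, $\Theta_R^0$ and $\Theta_R^*$.

The same values result if the problem is posed on $V_{2R}$ with the conic inner product on the shell $Z=\{R<r<2R\}$. To see this, test with fields supported in $Z$. By \eqref{energy} and \eqref{helicity}, $Y=\lambda rw$ and \eqref{amplitude} hold throughout $Z$. Integration by parts then turns the problem on $V_{2R}$ into the problem on $V_R$. In the same way $F^R$ continues along the whole cone. In the static case with source $\psi$ we write $W_\psi^R$ for it and $\Gamma^R_{\phi\psi}$ for $T_\phi$. This is the weak solution of \eqref{static}, up to the sign $-1$ in the tangential case.

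\begin{lemma}\label{shell}
Let $\fc=\ip\cdot\cdot-\zeta\Omega_{2R}+\sum n_\psi w_\psi\bar w_\psi'(2R)$ be a bounded form on $V_{2R}$, with arbitrary coefficients $n_\psi$ and $|\zeta|R\le1$. Let $\tilde\fc$ be the same form with the conic inner product on $Z$. Suppose both have real part at least $c\|F\|_{2R}^2/\log(4R)$. Then their solutions $F,\tilde F$ for the same source satisfy
$$
 \|F\|_{L^2(Z)}+\|\tilde F\|_{L^2(Z)}\lesssim R^{s_1},\qquad\|F-\tilde F\|_{2R}\lesssim R^{s_1-\rho}.
$$
The difference is a $\zeta$-solution on $M_R$, and the observables differ by $\lesssim R^{s-\rho}$.
\end{lemma}

\begin{proof}
For the source $\psi$ the first bound follows from coercivity and Lemma \ref{hankel}. For the source $f$, take $\chi\in L^2(Z)$ and solve $\fc(\cdot,G)=\ip\cdot\chi$. Then $G$ is a $\bar\zeta$-solution on $M_R$, so Lemma \ref{interior} gives $|\ip F\chi|=|\ip fG|\lesssim R^{-\tau}\|\chi\|$. The same applies to $\tilde F$. Next, $\fc(F-\tilde F,\cdot)=(\tilde\fc-\fc)(\tilde F,\cdot)$. This functional is supported in $Z$ and has norm at most $CR^{-\rho}\|\tilde F\|_{L^2(Z)}$. Coercivity and Lemma \ref{interior} give the remaining claims.
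\end{proof}

\begin{lemma}\label{limits}
Let $\psi,\phi$ belong to block $i$. If $\nu_\psi<\tau+\rho$, then $W^R_\psi$ converges in $L^2_\loc$ to a field $W_\psi\ne0$ with $DW_\psi=0$, and
\begin{equation}\label{growth}
 \|W_\psi-W^1_\psi\|_S\le C(1+S^{\nu_\psi-\sigma}).
\end{equation}
If $\nu_\psi+\nu_\phi<\rho$, then $\Gamma^R_{\phi\psi}$ converges. For two test forms $\Theta^0_R$ converges to a limit $\ip{\Pi f}{f'}$. With the value zero assigned outside these ranges, $\Theta_R^0$ differs from its limiting value by $\lesssim R^{s-\rho}$ in all three cases.
\end{lemma}

\begin{proof}
Lemma \ref{shell} gives $|\Theta^0_{2R}-\Theta^0_R|\lesssim R^{s-\rho}$. Sum over the larger radii if $s<\rho$, and over the smaller ones otherwise. The equation $DW_\psi=0$ passes to the limit. For $S\le R$ we have $\|W_\psi^{2R}-W_\psi^R\|_S\lesssim(S/R)^\tau R^{\nu_\psi-\rho}$. For $S\ge2R$ the bound is $R^{\nu_\psi-\rho}$, because beyond $2R$ the difference contains only the functions $y_\nu$. Summation gives \eqref{growth}. Hence $w_\psi(S)/x_\nu(S)\to1$ for $W_\psi$, and $W_\psi\ne0$.
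\end{proof}

\subsection{Comparison with the model}

Let $\Theta$ be the value of the observable for the solution on $M$. This solution is $F=D(D-\lambda)^{-1}f$ with $\Im\lambda>0$, or $F=\lambda u^\psi$ with $\lambda>0$. The observable $T_\phi$ is defined by Lemma \ref{exterior}, and is used only for a source $\psi$ with $\nu_\psi,\nu_\phi>0$. Let $R_1$ be comparable to $|\lambda|^{\epsilon-1}$, where $\epsilon>0$ is small in terms of $\rho-\sigma$ and the channels involved.

\begin{proposition}\label{compare}
If source and observable belong to the same block, then $\Theta=\Theta^*_{R_1}+O(|\lambda|^2+|\lambda|^{\sigma-s})$. Otherwise $\Theta=O(|\lambda|+|\lambda|^{\sigma-s})$, and $\Theta/\lambda$ converges as $\lambda\to0$ if $s+1<\rho$. All statements are uniform in the test forms.
\end{proposition}

\begin{proof}
First let $R=R_2$ be the radius of Section \ref{outgoing}. By \eqref{weak}, $\fa_R(F-F^R,F')=\sum\fr_\phi\bar w'_\phi(R)$. Lemmas \ref{coercive}, \ref{exterior} and \ref{shell} give
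$$
 \|F-F^R\|_R\lesssim R^{-\rho}\big(R^{s_1}+\|F-F^R\|_R\big),
$$
and the last term can be absorbed. So $|\Theta-\Theta_R|\lesssim R^{s-\rho}$ by Lemmas \ref{interior} and \ref{exterior}. Lemma \ref{shell} bounds the increments between $R_1$ and $R_2$ in the same way. Hence $\Theta-\Theta_{R_1}=O(|\lambda|^{\sigma-s})$.

For $S_0\le R<R_1$ consider the forms
$$
 \fc(t)=\fa^*_{2R}-t\lambda\Omega_{2R}+t^2\big(\fa_{2R}+\lambda\Omega_{2R}-\fa^*_{2R}\big),\qquad|t|\le t_0=\frac c{|\lambda|R\log(4R)} .
$$
They join the model form at $t=0$ to the true form at $t=1$, and $t_0\ge2$ for small $\lambda$. By Lemma \ref{hankel}(c) the coefficient of $t^2$ has norm $O(|\lambda R|^2\log(4R))$. So for small $c$, Lemmas \ref{basic} and \ref{coercive} show that Lemma \ref{shell} applies on the whole disc. Keep the true source and observable fixed. The difference $\Lambda(t)$ of the observables in that lemma is holomorphic, and $|\Lambda(t)|\lesssim R^{s-\rho}$.

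Changing the sign of one block turns $\fc(t)$ into $\fc(-t)$. Thus $\Lambda$ is even if source and observable belong to the same block, and odd otherwise. We have $\Lambda(1)=\Theta_{2R}-\Theta_R$. Also $\Lambda(0)=\Theta^*_{2R}-\Theta^*_R$ up to factors $k^*/k=1+O(|\lambda R|^2\log(4R))$. In the even case the Schwarz lemma gives
$$
 |(\Theta_{2R}-\Theta_R)-(\Theta^*_{2R}-\Theta^*_R)|\lesssim|\lambda R|^2R^{s-\rho}.
$$
The same family on $V_{S_0}$ gives $\Theta_{S_0}-\Theta^*_{S_0}=O(|\lambda|^2)$, where for $T_\phi$ we use $j_\psi(S_0)=x_\nu(S_0)+O(\lambda^2)$. Summing over $R$ proves the first claim.

In the odd case $|\Theta_{2R}-\Theta_R|\lesssim|\lambda|R^{s+1-\rho}$. For fixed $R$ the diagonal part of $\fa_R$ tends to $\fb_R$, so $\Theta_R/\lambda$ converges by the Neumann series. Summation and dominated convergence finish the proof.
\end{proof}

\begin{proposition}\label{model}
Let source and observable belong to block $i$. Write $W$ for the row of fields $W_\psi$ in this block, and $W^*f$ for the column $\ip f{W_\psi}$. For the pairs (source, observable) $=(\psi,f')$, $(\psi,T_\phi)$ and $(f,f')$, the number $\Theta^*_{R_1}$ equals
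$$
 \ip{[W(1-K\Gamma)^{-1}]_\psi}{f'},\qquad[\Gamma(1-K\Gamma)^{-1}]_{\phi\psi},\qquad\ip{\Pi f+W(1-K\Gamma)^{-1}KW^*f}{f'},
$$
respectively, up to $O(|\lambda|^{\sigma-s})$.
\end{proposition}

\begin{proof}
Let $R=R_1$. The Wronskian gives $\fa_R^*=\fb_R-\sum K_\nu(y_\nu k_\phi^*)^{-1}w_\phi\bar w'_\phi$. For the source $\psi$ insert $F=\sum A_\phi W^R_\phi$. Its traces are $w_\phi=A_\phi x_\nu+T_\phi y_\nu$ with $T=\Gamma^RA$, and the model equation becomes $A_\phi=\delta_{\phi\psi}+K_\nu T_\phi$. For the source $f$ add the static solution $F^0$. Its traces are $\fb_R(F^0,W^R_\phi)y_\nu=\ip f{W_\phi^R}y_\nu$, so now $T=(W^R)^*f+\Gamma^RA$ and $A=KT$. This proves the three formulae exactly, with the static quantities at radius $R$ in place of their limits.

Only finitely many channels occur. Put $\mathsf D=\operatorname{diag}(|\lambda|^\nu)$, $\tilde W=W\mathsf D$, $\tilde\Gamma=\mathsf D\Gamma\mathsf D$ and $\tilde K=\mathsf D^{-1}K\mathsf D^{-1}$. Then $\tilde W=O(|\lambda|^\tau)$, $\tilde\Gamma=O(1)$, $\tilde K=O(|\log\lambda|)$ and $\tilde K\tilde\Gamma\to0$. By Lemma \ref{limits}, passing between radius $R_1$ and the limit changes $\tilde W,\tilde\Gamma,\Pi$ by $O(|\lambda|^{\tau+\sigma'})$, $O(|\lambda|^{\sigma'})$ and $O(|\lambda|^{2\tau+\sigma'})$, for some $\sigma'>\sigma$. The claim follows from $(1-K\Gamma)^{-1}\mathsf D=\mathsf D(1-\tilde K\tilde\Gamma)^{-1}$.
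\end{proof}

\section{Static fields and harmonic forms}\label{harmonic}

Let $u$ be a closed and co-closed $p$-form satisfying the boundary conditions. The pairs $(u,0)$ with $q=p$ and $(0,u)$ with $q=p-1$ are annihilated by $D$, so they have $w=0$. Their remaining traces define
$$
 \xi(r)=-\sum_{\psi\in\cE^p}\eta_\psi\psi+\sum_{\psi\in\cB^{p-1}}\eta_\psi\,\der r\wedge\psi\ \in\cK,\qquad\xi=(1+O(r^{-\rho}))\,r^{\frac d2}u .
$$
The equations $\der u=0$ and $\der{*u}=0$ give
\begin{equation}\label{ode}
 \|\dot\xi-B\xi\|\le Cr^{-\rho}\|\xi\|_{H^1(N)}.
\end{equation}

\begin{lemma}\label{decay}
Suppose $u\in L^2$, or $\|u\|_{L^2(M_S)}=O(S^\theta)$ with $0\le\theta<\tau$. Then $u\in L^2$ and $\xi\to0$. For every $\epsilon>0$ we have $\xi=O(r^{-\tau+\epsilon})$, and both $\dot\xi-B\xi$ and the projection $\xi_+$ of $\xi$ to the positive spectral subspace of $B$ are $O(r^{-\tau-\rho+\epsilon})$.
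\end{lemma}

\begin{proof}
Elliptic estimates on rescaled shells turn $L^2$-bounds for $u$ into $C^\infty(N)$-bounds for $\xi$. The operator $B$ has no spectrum in $(-\tau,\tau)$. If $\xi=O(r^\theta)$ with $|\theta|<\tau$, integrate \eqref{ode} from infinity on the positive spectral subspace and from $r=1$ on the negative one. This gives $\xi_+=O(r^{\theta-\rho})$ and $\xi=O(r^{\theta-\rho}+r^{-\tau+\epsilon})$. Now iterate. If $\tau=0$, then $\xi$ is bounded, and one integration from infinity gives the bound for $\xi_+$.
\end{proof}

\begin{proposition}\label{pairing}
Let $B\Phi=-\nu\Phi$ with $0<\nu<\tau+\rho$. Then $W_\Phi\in\ker_{L^2}\Delta$, and $\ip{W_\Phi}u=\lim_{r\to\infty}r^\nu\ip\Phi{\xi(r)}$ for every $u\in\ker_{L^2}\Delta$.
\end{proposition}

\begin{proof}
Choose $\sigma>\nu-\tau$. On the cone the growing term in \eqref{static} vanishes, so $W^1_\Phi\in L^2$. By \eqref{growth}, $\|W_\Phi\|_{L^2(M_S)}\le C(1+S^{\nu-\sigma})$. The change of Hodge star in the co-exact part is within this bound. So $W_\Phi\in L^2$, directly if $\nu\le\sigma$ and by Lemma \ref{decay} otherwise. The limit exists because $r\partial_r(r^\nu\ip\Phi\xi)=O(r^{\nu-\tau-\rho+\epsilon})$. Finally, \eqref{green} and \eqref{growth} give
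$$
 \ip{W_\Phi}u_{M_S}=S^\nu\ip\Phi{\xi(S)}+O(1+S^{\nu-\sigma})\|\xi(S)\|,
$$
and the error tends to zero by Lemma \ref{decay}.
\end{proof}

\begin{lemma}\label{sphere}
In the setting of Theorem \ref{thmEucl} we have $\tau=\ell_*+\frac d2-2$. Every principal channel other than $\Phi_0$ has $\nu\ge\frac d2$. A spherical harmonic of degree $\ell$ is a sum of
\begin{itemize}
\item[(i)] a combination of non-principal channels of order $\ell+\frac d2$,
\item[(ii)] an element of $\ker(B-\ell-\frac d2)$,
\item[(iii)] an element of $\ker(B+\nu)$ with $\nu=\ell+\frac d2-2$, absent if $\ell<\ell_*$.
\end{itemize}
\end{lemma}

\begin{proof}
The eigenvalues on co-exact $q$-forms of the sphere are $(m+q)(m+d-2-q)$, $m\ge1$. So $\nu=m+\frac d2-1$ whenever $\mu_\psi>0$. By Stokes' theorem $\mathcal L^{d-1}=0$, and $\mathcal L^0=0$ exactly when $\cO\ne\emptyset$. The first two claims now follow from \eqref{nu}. The following forms are harmonic on $\mathbb R^d\setminus\{0\}$: $r^{\kappa-d/2}\Phi$ for a non-principal channel, and $r^{\pm\nu-d/2}\Phi$ if $B\Phi=\pm\nu\Phi$. By homogeneity these $\Phi$ are spherical harmonics of degrees $\kappa-\frac d2$, $\nu-\frac d2$ and $\nu+2-\frac d2$. Together they span all data.
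\end{proof}

\section{The effect of a distant perturbation}\label{bumps}

Let $M,p,\Phi$ be as in Theorem \ref{thmsharp}. Let $\mathsf k(r)$ be a smooth family of symmetric two-tensors on the sphere, supported in $1<r<2$. Given a metric $g'$ that is Euclidean for $r\ge S$, define $g''$ by replacing $h$ with $h+R^{-\rho}\mathsf k(r/R)$. In this section primes refer to these two metrics.

\begin{proposition}\label{born}
One can choose $\mathsf k$ and a combination $\Xi$ of principal channels with $\nu=\tau$, both independent of $g'$, such that $W'_\Xi\ne0$ and, with $\lambda=z_0/2R$,
$$
 R^{\tau+\rho}\lambda^{\frac12}\big(E''_\lambda(\Phi)-E'_\lambda(\Phi)\big)\to W'_\Xi\quad\text{in }L^2_\loc\text{ as }R\to\infty .
$$
Suppose $\ell_*=1$ and $\rho$ is an integer, and let $\psi$ be a scalar spherical harmonic of degree $\rho$ from our basis. Then another choice of $\mathsf k$ gives $W''_{\der r\wedge\psi}-W'_{\der r\wedge\psi}\to bW'_{\Phi_0}$, with $b\neq0$ independent of $g'$.
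\end{proposition}

\begin{proof}
Treat $\psi=\Phi_t$ and $\psi=\Phi_n$ separately. Put $F'=\lambda^{1/2}(E'_\lambda(\psi),-\rmi E'_\lambda(\der r\wedge\psi))$, and define $F''$ likewise. Both metrics are conic for $r\ge2R$. By \eqref{dictionary}, $F'$ and $F''$ solve the problems on $V_{2R}$ with the same bounded source, so $\|F''-F'\|_{2R}=O(R^{-\rho})$. No logarithm is lost, since all $\nu$ are positive. The source for $F'$ at radius $S$ tends to zero. By Lemma \ref{hankel}(b), $F'$ therefore converges on the rescaled shell to the field $F^J$ built from the functions $J_\nu$ alone.

Extend $G\in V_R$ by $w_\phi(r)=w_\phi(R)\overline{k_\phi(r)/k_\phi(R)}$ and $Y=\lambda rw$, and subtract the two equations tested with $G$. Integration by parts on the shell gives
$$
 \fa_R(F''-F',G)=R^{-\rho}\sum_\phi b^R_\phi\,\overline{w_\phi(G;R)} .
$$
Here $b^R$ is bounded in the dual norm, and $b^R_\phi\to-Q_{\mathsf k}(F^J,G_\phi)$. The form $Q_{\mathsf k}$ is the first variation of the inner product on the rescaled shell, and $G_\phi$ is the extension of the unit trace in the channel $\phi$.

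Moving this source to radius $S$ multiplies its coefficients by $k_\phi(R)/k_\phi(S)=O((S/R)^{\nu_\phi})$. Non-principal channels gain another factor $\lambda$, and they have order greater than $\tau$ because $1\le p\le d-1$. So only principal channels with $\nu=\tau$ contribute to the limit. This proves convergence, and the coefficients of $\Xi$ are non-zero multiples of $Q_{\mathsf k}(F^J,G_\phi)$. The multiple depends only on whether the channel is tangential or normal.

It remains to choose $\mathsf k$. Let $\Phi_*=\Phi_0$ if $\ell_*=1$, and let $\Phi_*$ be a constant form otherwise. In the latter case $B\Phi_*=\tau\Phi_*$, and $W'_\Xi$ tends to $(B+\tau)\Xi$ at infinity. So in both cases it suffices to arrange $\ip\Xi{\Phi_*}\ne0$. This number is the integral of $\mathsf k$ against a tensor $\mathcal T(r,\omega)$ that is real analytic in $r>0$. It is therefore enough to show that $\mathcal T$ is not identically zero for large $r$.

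On tangential forms, and on their products with $\der r$, the inner product varies by $\mathsf e=\frac12\operatorname{tr}\mathsf k-\sum\mathsf k_{mn}\theta^m\wedge\iota_{\theta^n}$, where $(\theta^m)$ is an orthonormal coframe. On $F_1$ the sign is reversed, because $*F_1$ is held fixed. Put $z=z_0/2$. Up to $O(r^{-1})$ and non-zero constants,
\begin{gather*}
 \hat F^J=\ee^{-\rmi zr}(\psi,-\rmi\,\der r\wedge\psi)+\ee^{\rmi zr}(\psi^+,\rmi\,\der r\wedge\psi^+),\qquad \hat G_\phi=\ee^{-\rmi zr}(\phi,-\rmi\,\der r\wedge\phi),
\end{gather*}
with $\|\psi^+\|=\|\psi\|$. In the integrand of $Q_{\mathsf k}$ the terms with $\psi$ cancel, and $-2\ee^{2\rmi zr}\ip{\mathsf e\psi^+}\phi$ remains. Hence, pointwise on the sphere,
$$
 \ip{\mathsf k}{\mathcal T}=\ee^{2\rmi zr}\big\langle c_t\,\mathsf e\Phi_t^++c_n\,\der r\wedge\mathsf e\Phi_n^+,\Phi_*\big\rangle+O(r^{-1}),\qquad c_t,c_n\ne0 .
$$
For $\mathsf k=\theta^1\otimes\theta^1$ the map $\mathsf e$ has eigenvalues $\pm\frac12$ and is invertible. Constant forms span every fibre, and $\Phi_n^+\ne0$ if $\ell_*=1$. So the leading term is non-zero for some point and some $\Phi_*$.

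For the last claim run the same argument for the static problem, with $F'=R^{-\nu}W'_\psi$ and $\nu=\tau+\rho$. Now $F^J=\der(r^\rho\psi)$, and $G_\phi$ is a multiple of $\der r^{2-d}$. Thus $b$ is a non-zero multiple of $\iint r^{\rho-1}\psi\operatorname{tr}\mathsf k$. Take $\mathsf k=\chi(r)\psi h$ with $\chi\ge0$ and $\chi\not\equiv0$.
\end{proof}

\section{Proofs of the main theorems}\label{proofs}

\noindent{\sl Proof of Theorem \ref{thmE}:}
Take $(q,i)=(p,1)$ for tangential channels and $(q,i)=(p-1,2)$ for normal ones. The principal channels are those of block $i$. For them \eqref{dictionary} says $E_\lambda(\Phi)=-C_\nu F_1$, respectively $C_\nu F_2$, with $F=\lambda u^\psi$. Lemma \ref{limits} and Propositions \ref{compare} and \ref{model} give the first part.

For the other channels $E_\lambda(\Phi)=-\rmi C_\nu F_i$, and Proposition \ref{compare} gives the bound and the limit. We have $D(F_i/\lambda)=F_{3-i}$. Section \ref{expansions} applies to block $3-i$ with $\max(\tau-1,0)$ in place of $\tau$, and shows that $F_{3-i}\to W_\psi\ne0$. So the limit of $F_i/\lambda$ is not zero.

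\medskip\noindent{\sl Proof of Theorem \ref{thmH}:}
This is Proposition \ref{pairing}, since $r^{1/2}\hat u-\xi=O(r^{-\tau-\rho+\epsilon})$ by Lemma \ref{decay}.

\medskip\noindent{\sl Proof of Theorem \ref{thmR}:}
For $\Im\lambda>0$ we have $\lambda^2R_\lambda=\delta\der R_\lambda+\der\delta R_\lambda-1$. The first two terms are the diagonal blocks of degree $p$ of $D(D-\lambda)^{-1}$ for $q=p$ and $q=p-1$. Propositions \ref{compare} and \ref{model} give the formula with some constant operator in place of $-P$. The spectral theorem identifies it, on letting $\lambda\to0$ along the imaginary axis. The estimate extends to real $\lambda$ by Proposition \ref{lap}.

\medskip\noindent{\sl Proof of Theorem \ref{thmS}:}
The outgoing coefficient of $\hat u^\psi$ lies in $\ker(\mathsf c+\rmi)$. So $\Psi_\lambda$ preserves tangential and normal data. By the definition of $T_\phi$, the coefficient in the channel $\phi$ is that of $\hat u_\phi[\delta_{\phi\psi}j_\psi+T_\phi k_\phi]$. The large argument asymptotics of the Hankel functions and \eqref{dictionary} give
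$$
 \ip{\Psi_\lambda(\Phi)}{\Phi'}=\ee^{\frac{\rmi\pi}2(d-\nu-\nu')}(\delta_{\Phi'\Phi}+\rmi\pi c_\nu c_{\nu'}T_\phi).
$$
Now apply Propositions \ref{compare} and \ref{model}.

\medskip\noindent{\sl Proof of Theorem \ref{thmEucl}:}
The resolvent formula and the case $\ell\ge\ell_*+\rho$ follow from Lemma \ref{sphere} and Theorems \ref{thmE} and \ref{thmR}. Let $\ell<\ell_*+\rho$ and decompose $\Phi$ as in Lemma \ref{sphere}. The parts (i) and (ii) contribute only to the remainder, and they have $a_j=0$ because $\xi\in\cK$ and by the bound for $\xi_+$. For the part (iii), Theorem \ref{thmH} applies, and $C_\nu(\lambda)=-(d-2+2\ell)C_{d,\ell}\lambda^{\ell+(d-5)/2}$.

If $\ell_*=2$ or $d\ge5$, then $K=0$ and we are done. Otherwise the sum in \eqref{Eexp} is $W_\Phi+K_\tau\Gamma_{\Phi_0\Phi}W_{\Phi_0}+O(\lambda^2)$. If $\nu+\tau\ge\rho$, any term of size $K_\tau C_\nu$ is part of the remainder. Let $\nu+\tau<\rho$. For a co-closed one-form, $r^\tau\ip\xi{\Phi_0}$ is its normalised flux and is independent of $r$. By \eqref{static} the flux of $W^R_\Phi$ is $-\Gamma^R_{\Phi_0\Phi}$. So that of $W_\Phi$ is $-\Gamma_{\Phi_0\Phi}$, and by Proposition \ref{pairing} it also equals $\ip{W_\Phi}{W_{\Phi_0}}$. Thus $\Gamma_{\Phi_0\Phi}W_{\Phi_0}=-P^{(1)}W_\Phi$.

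\medskip\noindent{\sl Proof of Theorem \ref{thmsharp}:}
We insert the perturbations of Section \ref{bumps} at some of the rapidly increasing radii $R_n$. All resulting metrics satisfy \eqref{metric} with the same constants. So Lemma \ref{radiation} holds uniformly, and the compactness argument of Proposition \ref{lap} shows the following: for fixed small $\lambda$, sufficiently distant insertions change $E_\lambda(\Phi)$ arbitrarily little in $L^2_\loc$.

Put $\lambda_n=z_0/2R_n$ and $Z_n=R_n^{\tau+\rho}\lambda_n^{1/2}E_{\lambda_n}(\Phi)$. Fix $S$ such that $\|W_\Xi\|_{L^2(M_S)}=8c>0$ for $g$. By Lemma \ref{shell} we can keep this norm above $7c$ at every step. By Proposition \ref{born}, inserting or omitting the $n$-th perturbation gives values of $Z_n$ more than $6c$ apart. Choose an option for which $\|Z_n-Z_{n-1}\|>3c$, where $Z_{n-1}$ has its value from the previous step. Take all later radii so large that $Z_n$ changes by less than $c$. For the final metric $\|Z_n-Z_{n-1}\|>c$ for all $n$. Since $\tau-\frac12=\ell_*+\frac{d-5}2$, this proves the first claim.

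For the second, let $\Phi=\der r\wedge\psi$ be the channel in the last part of Proposition \ref{born}, so that $\nu=\tau+\rho$, and insert every perturbation. After $n$ steps $W_\Phi$ is within a bounded distance in $L^2(M_S)$ of $nb$ times the original $W_{\Phi_0}$. Choose $\lambda_n$ so small that $E_{\lambda_n}(\Phi)/C_\nu(\lambda_n)$ is close to $W_\Phi$, and choose the later radii so that this value hardly changes. For the final metric $E_\lambda(\Phi)/C_\nu(\lambda)$ is unbounded. Formula \eqref{Eexp} with $\sigma=\rho$ would make it bounded.

\medskip\noindent{\sl Proof of Remark \ref{exact}:}
For an exact end $\Theta=\Theta_{S_0}$ when $S_0$ is large, so only the comparison on $V_{S_0}$ is needed. The form $\fa_{S_0}$ is holomorphic in $\lambda$, and Lemma \ref{hankel} holds for bounded $|\arg\lambda|$. For smooth obstacles, the remainder $\mathcal Z$ in an eigenfunction expansion satisfies the boundary conditions and $\Delta^m\mathcal Z=\lambda^{2m}E_\lambda(\Phi)$ for $m\ge1$. Elliptic regularity gives the $C^\infty$-bounds.

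\appendix
\section{Hankel functions}

Put $z=\lambda r$ and $m_\nu(z)=zH^{(1)}_{\nu-1}(z)/H^{(1)}_\nu(z)=\nu+\dot k_\psi/k_\psi$, so that $n_\psi=\nu-a_\psi-m_\nu$.

\begin{lemma}\label{hankel}
For small $|z|$, bounded $|\arg\lambda|$ and $r\ge1$ the following hold.
\begin{itemize}
\item[(a)] There is $\theta>0$ with $|m_\nu(z)|\le C|z|^\theta$ for all channels with $\nu>0$. Also $m_0(z)=(1+o(1))/\log|z|$.
\item[(b)] Uniformly in $\psi$, $|k_\psi(r)/k_\psi(r_0)|\le C(r_0/r)^\nu$ for $r_0\le r$. For fixed $\psi$, $|k_\psi(r)|^{-1}\le Cr^\nu\log(2r)$.
\item[(c)] If $r\le C|\lambda|^{\epsilon-1}$ and $\lambda$ is small, then uniformly in $\psi$
$$
 |k_\psi/k^*_\psi-1|+|\dot k_\psi/k_\psi-\dot k_\psi^*/k^*_\psi|\le C|z|^2\log(2r).
$$
\end{itemize}
\end{lemma}

\begin{proof}
Only finitely many channels have $\nu<2$. For these the series in \cite[\S\S10.2, 10.4, 10.8]{NIST} give
$$
 k_\psi=(y_\nu+K_\nu x_\nu)(1+O(z^2))\quad(\nu\ne1),\qquad k_\psi=y_1+K_1x_1+O(\lambda^2r\log(2r))\quad(\nu=1),
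$$
and these may be differentiated with $r\partial_r$. The series also give $m_1=O(z^2\log z)$ and $k_\psi/y_1\to1$ as $z\to0$. All claims follow for these channels.

For $1\le\nu\le3$ the function $z^\nu H^{(1)}_\nu(z)$ is jointly continuous in $(\nu,z)$ and non-zero at $z=0$. Hence $|m_\nu|\le C|z|^2$ for $2\le\nu\le3$. The recurrence $m_{\nu+1}=z^2/(2\nu-m_\nu)$ extends this to all $\nu\ge2$. Integrating $r\partial_r\log(k_\psi/y_\nu)=m_\nu$ from $r=0$ gives $k_\psi/y_\nu=1+O(z^2)$, uniformly in $\nu\ge2$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AK} V.~I. Arnold and B.~A. Khesin, \emph{Topological Methods in Hydrodynamics}, Springer, 1998.
\bibitem{BH} J.-F. Bony and D. H\"afner, Low frequency resolvent estimates for long range perturbations of the Euclidean Laplacian, \emph{Math. Res. Lett.} 17 (2010).
\bibitem{BM} J.-M. Bouclet and H. Mizutani, Global in time Strichartz inequalities on asymptotically flat manifolds with temperate trapping, arXiv:1602.06287.
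\bibitem{CW} N. Charalambous and A. Waters, The scattering matrix for the $p$-form Laplacian on asymptotically conic manifolds, arXiv:2608.22984.
\bibitem{Cheeger} J. Cheeger, Spectral geometry of singular Riemannian spaces, \emph{J. Differential Geom.} 18 (1983).
\bibitem{CD} T.~J. Christiansen and K. Datchev, Low energy resolvent expansions in dimension two, arXiv:2312.13446.
\bibitem{Eidus} D.~M. Eidus, The principle of limiting absorption, \emph{Amer. Math. Soc. Transl.} (2) 47 (1965).
\bibitem{GTV} D. Grieser, M. Talebi and B. Vertman, Spectral geometry on manifolds with fibred boundary metrics I: Low energy resolvent, arXiv:2009.10125.
\bibitem{GH} C. Guillarmou and A. Hassell, Resolvent at low energy and Riesz transform for Schr\"odinger operators on asymptotically conic manifolds II, \emph{Ann. Inst. Fourier} 59 (2009).
\bibitem{GS} C. Guillarmou and D.~A. Sher, Low energy resolvent for the Hodge Laplacian: applications to Riesz transform, Sobolev estimates and analytic torsion, \emph{Int. Math. Res. Not.} (2015), arXiv:1310.4694.
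\bibitem{IS} T. Ikebe and Y. Sait\=o, Limiting absorption method and absolute continuity for the Schr\"odinger operator, \emph{J. Math. Kyoto Univ.} 12 (1972).
\bibitem{JK} A. Jensen and T. Kato, Spectral properties of Schr\"odinger operators and time-decay of the wave functions, \emph{Duke Math. J.} 46 (1979).
\bibitem{KR} C. Kottke and F. Rochon, Low energy limit for the resolvent of some fibered boundary operators, arXiv:2009.10108.
\bibitem{Melrose} R.~B. Melrose, Spectral and scattering theory for the Laplacian on asymptotically Euclidian spaces, in \emph{Spectral and Scattering Theory (Sanda, 1992)}, Dekker, 1994.
\bibitem{MS} W. M\"uller and A. Strohmaier, Scattering at low energies on manifolds with cylindrical ends and stable systoles, \emph{Geom. Funct. Anal.} 20 (2010).
\bibitem{NIST} F.~W.~J. Olver et al. (eds.), \emph{NIST Handbook of Mathematical Functions}, Cambridge University Press, 2010.
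\bibitem{Pauly} D. Pauly, Complete low frequency asymptotics for time-harmonic generalized Maxwell equations in nonsmooth exterior domains, arXiv:1105.4088; see also arXiv:1105.4066.
\bibitem{Picard} R. Picard, An elementary proof for a compact imbedding result in generalized electromagnetic theory, \emph{Math. Z.} 187 (1984).
\bibitem{SW} A. Strohmaier and A. Waters, Geometric and obstacle scattering at low energy, \emph{Comm. Partial Differential Equations} 45 (2020), 1451--1511, arXiv:1907.01444.
\bibitem{SW2} A. Strohmaier and A. Waters, The Birman--Krein formula for differential forms and electromagnetic scattering, arXiv:2104.13589.
\bibitem{Vasy} A. Vasy, Resolvent near zero energy on Riemannian scattering (asymptotically conic) spaces, \emph{Pure Appl. Anal.} 3 (2021).
\bibitem{Wang} X.~P. Wang, Asymptotic expansion in time of the Schr\"odinger group on conical manifolds, \emph{Ann. Inst. Fourier} 56 (2006).
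\end{thebibliography}

\end{document}
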